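\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerquoted}{Theorem}
\newenvironment{quoted}[1]{\renewcommand\theinnerquoted{#1}\innerquoted}{\endinnerquoted}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

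\title[Exponents prime to the Coxeter number]{Weighted matchings and exponents prime to the Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a quasi-homogeneous isolated singularity whose weights, normalized to be at most $\frac12$, have least common denominator $d$. In 1988 K.~Saito conjectured that the monodromy of $f$ has an eigenvalue of order $d$ or $d/2$. We prove this conjecture in any number of variables, and we determine all weight systems with no eigenvalue of order $d$. We also give necessary conditions for any other order to be missing. For odd $d$ they become a complete criterion, which describes the links that are rational homology spheres. The main tool is a weight-preserving Morse matching, resembling those used by Paolini and Salvetti for Artin groups, applied to a Koszul complex.
\end{abstract}

\maketitle

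\tableofcontents

\section{Introduction}

A Coxeter element of an irreducible finite reflection group has an eigenvalue whose order is the Coxeter number \cite{Col}. In the simply laced case this element is the monodromy of a simple surface singularity, and one can ask what remains true for an arbitrary quasi-homogeneous singularity. The characteristic polynomial of the monodromy has been known since the work of Milnor and Orlik \cite{MO}. However, their formula expresses each multiplicity as an alternating sum of rational numbers, and it does not show which multiplicities are positive.

Let $f\in\C[x_1,\dots,x_N]$ have an isolated singularity and be quasi-homogeneous of degree $1$, with weights $w_i\in\Q\cap(0,\frac12]$. Let $u_i$ be the denominator of $w_i$, and set $d=\lcm(u_1,\dots,u_N)$. K.~Saito \cite{Sa88} proved the analog of the statement above for three variables, and conjectured it in general. The conjecture is among the problems collected by Hertling and Zilke \cite{HZ}, and to our knowledge it has remained open. Our main result settles it.

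\begin{quoted}{\ref{thm:saito}}
The monodromy of $f$ has an eigenvalue of order $d$, or else $d$ is even and it has an eigenvalue of order $d/2$.
\end{quoted}

The second alternative is needed already for $x_1^3+x_2^2+x_3^2$. A stronger form of the conjecture asserted that it is not needed when all weights are smaller than $\frac12$. Hertling and Mase \cite{HM} disproved this stronger form, using sums of two singularities of type $D$. We find all the exceptions. For even $d$, let $E$ be the set of indices $i$ such that $d/u_i$ is odd.

\begin{quoted}{\ref{thm:exact}}
The monodromy has no eigenvalue of order $d$ if and only if $d$ and $|E|$ are even and, for every $y\in E$ with $w_y\neq\frac12$, there is an index $j\notin E$ such that
\[ 2w_y+w_j=1 \qquad\text{and}\qquad u_j\nmid \lcm(u_l : l\neq y,j). \]
\end{quoted}

The same method applies to eigenvalues of any order (Theorem \ref{thm:general}). The eigenvalue $1$ is missing exactly when the link is a rational homology sphere. For sums of powers, such questions go back to Brieskorn \cite{Bri}. Further examples, given by cyclic polynomials in an odd number of variables, were studied by Koll\'ar \cite{Kol}, and many have been found in Sasakian geometry \cite{BGN,CL}. We show that, in a well-formed weighted projective space and for odd $d$, every example splits off a summand with the weights of such a cyclic polynomial (Corollary \ref{cor:links}).

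Our approach resembles the computation of the local homology of Artin groups by Paolini and Salvetti \cite{PS}, which builds on \cite{SV}. In their complexes the boundary coefficients are quotients of weights. They localize at one prime, cancel only cells of equal weight, and read the answer from the critical cells. We bring a Koszul complex into this form, using weights defined by a triangulation. The relevant critical cells are the maximal simplices, and none of them vanishes in homology. This gives explicit non-zero monomials in the Jacobian algebra (Theorem \ref{thm:box}), and the problem becomes an additive one in a cyclic group.

The degeneration behind Theorem \ref{thm:box} is classical: see Kouchnirenko \cite{Kou} and, for toric residues, Borisov \cite{Bor}. The closest earlier results we know are Stapledon's non-negative formulas for the monodromy \cite{Sta} and the non-vanishing results for local $h$-polynomials of Larson, Payne and Stapledon \cite{LPS}. Theorem \ref{thm:box} should be seen as a version of the latter for Jacobian algebras. We give a direct proof of it.

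Section \ref{sec:prelim} fixes the notation and recalls the facts we need. Section \ref{sec:matching} constructs the matching. Section \ref{sec:ends} solves the resulting additive problem, and Section \ref{sec:eigen} contains the applications to the monodromy.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Exponents and eigenvalues}

Let $e_1,\dots,e_N$ be the standard basis of $\Z^N$, and let $\one=\sum_i e_i$. Set
\[ \deg\alpha=\sum_i\alpha_iw_i, \qquad \A=\{v\in\N^N \mid \deg v=1\}, \]
where $0\in\N$. By a \emph{weight system} we mean a tuple $w$ of rational numbers in $(0,\frac12]$ such that some $f=\sum_{v\in\A}c_vx^v$ has an isolated critical point at the origin. The coefficient vectors with this property form a Zariski open set. Every quasi-homogeneous isolated singularity has such weights in suitable coordinates \cite{Sa71}. The weights generate the cyclic group $C=\frac1d\Z/\Z$.

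The monodromy $h$ is the automorphism of $\tilde H_{N-1}(f^{-1}(1);\Q)$ induced by $x_i\mapsto \exp(2\pi\sqrt{-1}\,w_i)\,x_i$. We denote by $\nu(m)$ the multiplicity of a primitive $m$-th root of unity as an eigenvalue of $h$. It vanishes unless $m\mid d$.

Over any field of characteristic $0$, the partial derivatives of such an $f$ form a regular sequence. So, if $x^{\alpha-\one}$ runs through a monomial basis of the Jacobian algebra, then
\[ \sum_\alpha T^{\deg\alpha}=\prod_{i=1}^N\frac{T^{w_i}-T}{1-T^{w_i}}. \]
The numbers $\deg\alpha$ are the \emph{exponents} of $w$. The eigenvalues of $h$ are the numbers $\exp(2\pi\sqrt{-1}\deg\alpha)$ \cite{Ste}. Thus $\nu(m)>0$ if and only if some exponent has order $m$ in $C$.

We also need the formula of \cite{MO}, in the form
\begin{equation}
\tr h^k=\prod_{i=1}^N\left(\frac{P_i(k)}{w_i}-1\right),\qquad
P_i(k)=\begin{cases}1&\text{if } u_i\mid k,\\ 0&\text{otherwise.}\end{cases}
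\label{eq:trace}
\end{equation}

\subsection{Pointer graphs}

The following lemma is part of the usual criterion for an isolated singularity (see \cite{KS}).

\begin{lemma}
\label{lem:pointers}
Let $w$ be a weight system.
\begin{enumerate}[(a)]
\item For every $i$, the set $\A$ contains a vector $n_ie_i$ or $n_ie_i+e_j$, with $n_i\geq2$ and $j\neq i$.
\item For distinct indices $c,y,j$, the set $\A$ contains a vector $ke_c+k'e_y$ or $ke_c+k'e_y+e_l$, with $l\notin\{c,y,j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There is such a vector with $n_i\geq1$, since otherwise the $x_i$-axis consists of critical points. If $n_i=1$ then $w_i=\frac12$, and we can take $2e_i$ instead.

(b) Otherwise, on the plane with coordinates $x_c,x_y$, all partial derivatives except $\partial_jf$ vanish identically. Then this plane contains a curve of critical points through the origin.
\end{proof}

A vector as in (a) is a \emph{pointer} for $i$. Choose a pointer $v_i$ for every $i$, and draw an arrow $i\to j$ when $v_i=n_ie_i+e_j$. We call the result a \emph{pointer graph}. The vectors $v_i$ are linearly independent, because their matrix is strictly diagonally dominant. If $i\to j$, then $u_j\mid u_i$.

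A \emph{leaf} is a vertex with no incoming arrow. A directed cycle is \emph{isolated} if it is a whole connected component. For a cycle $K$, the determinant of the vectors $v_i$ with $i\in K$ is
\[ n_K=\prod_{i\in K}n_i-(-1)^{|K|}\ \geq\ 3. \]

\subsection{Weighted matchings}

The complexes considered in \cite{PS} have a boundary of the form
\[ \partial e_\sigma=\sum_\tau\,[\sigma:\tau]\,\frac{W_\sigma}{W_\tau}\,e_\tau , \]
with weights $W_\sigma$ in a principal ideal domain. After localizing at a prime $\varphi$, the quotient $W_\sigma/W_\tau$ is a unit exactly when the two weights have the same $\varphi$-adic valuation. Discrete Morse theory \cite{For} applies to acyclic matchings that only use pairs of this kind.

We need an analogous fact, which we prove directly in our situation: a cocycle that is non-zero modulo $\varphi$ can be followed along alternating paths until a critical cell is reached.

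\section{A weighted matching on the Koszul complex}
\label{sec:matching}

\begin{theorem}
\label{thm:box}
Let $\beta\in\N^N$ have one of the following forms.
\begin{enumerate}[(1)]
\item $\beta=\sum_{v\in\sigma}v$, where $\sigma\subseteq\A$ consists of $N$ linearly independent vectors.
\item $\beta=2v^*+\sum_{v\in\sigma'}v$, where $\sigma'\subseteq\A$ consists of $N-2$ linearly independent vectors that vanish in two given coordinates, and $v^*\in\A$ is positive in both these coordinates.
\end{enumerate}
Then $\deg\alpha$ is an exponent for every $\alpha\in\Z^N$ such that $0<\alpha_i<\beta_i$ for all $i$.
\end{theorem}

\begin{proof}
In case (2) set $\sigma=\sigma'\cup\{v^*\}$. In both cases $\sigma$ is linearly independent.

\textbf{Part 1: the weights of the cells.}
Fix an integer $M>N$ such that all the numbers $M_i=M/w_i$ are integers, and set $\B=\A\cup\{M_1e_1,\dots,M_Ne_N\}$. Choose integer heights $t_v$ for $v\in\B$, zero on $\sigma$ and positive elsewhere, such that $\sum r_vt_v\neq0$ for every minimal linear dependence $\sum r_vv=0$. This is possible because no dependence is supported on $\sigma$.

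For $\gamma\in\R_{\geq0}^N$, consider the expansions $\gamma=\sum_{v\in\B}a_vv$ with all $a_v\geq0$. First maximize $\sum a_v$, and then minimize $\sum a_vt_v$. By the choice of the heights, there is a unique optimal expansion. Denote its support by $\tau(\gamma)$, and the two optimal values by $\ell(\gamma)$ and $\eta(\gamma)$.

The supports form a regular triangulation $\T$ of the orthant into simplicial cones, and every non-negative expansion supported on a simplex of $\T$ is optimal (see \cite{DRS}). We have $\sigma\in\T$. Indeed, every expansion satisfies $\sum a_v\leq\deg\gamma$ and $\sum a_vt_v\geq0$, with equalities if it is supported on $\sigma$. After rescaling the heights, we can assume that $\eta$ takes integer values on $\N^N$.

Let $\delta\in\N^N$ and $v\in\B$. Adding $v$ to the optimal expansion of $\delta$, we see that
\begin{equation}
\begin{gathered}
\ell(\delta+v)\geq\ell(\delta)+1,\\
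\eta(\delta+v)\leq\eta(\delta)+t_v\quad\text{if } \ell(\delta+v)=\ell(\delta)+1 .
\end{gathered}
\label{eq:convex}
\end{equation}
Equality holds in both lines if and only if $\tau(\delta)\cup\{v\}\in\T$.

\textbf{Part 2: a cocycle.}
Choose $c_v\in\C\setminus\{0\}$, for $v\in\B$, such that $\sum_{v\in\A}c_vx^v$ has an isolated singularity. Over $\K=\C((q))$, set
\[ f=\sum_{v\in\A}c_vq^{t_v}x^v,\qquad g=\sum_{v\in\B}c_vq^{t_v}x^v,\qquad \theta_i=x_i\partial_ig. \]
Then $f$ has an isolated singularity, because this is an open condition that holds for $q=1$. The term of highest degree of $\theta_i$ is a non-zero multiple of $x_i^{M_i}$, so the $\theta_i$ have finitely many common zeros.

Let $\OO$ be the local ring of $\K^N$ at the origin. Then $\OO/(\theta_1,\dots,\theta_N)$ is an Artinian complete intersection in characteristic $0$. In such an algebra the Jacobian determinant $\det(\partial_j\theta_i)$ is non-zero \cite{SS}. Choose a $\K$-linear functional on the algebra that does not vanish on this determinant. For $\gamma\geq\one$, let $L(\gamma)$ be its value on $x^{\gamma-\one}$. Only finitely many of these values are non-zero.

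By the Cauchy--Binet formula,
\[ x^{\one}\det(\partial_j\theta_i)=\sum_{\tau\subseteq\B,\ |\tau|=N}\det(\tau)^2\prod_{v\in\tau}c_vq^{t_v}x^v. \]
Hence $L(\gamma)\neq0$ for some $\gamma\geq\one$ with $\ell(\gamma)\geq N$. Let $\ell_0\geq N$ be the largest value of $\ell(\gamma)$ such that $L(\gamma)\neq0$.

Call \emph{cells} the integer vectors $\gamma\geq\one$ with $\ell(\gamma)=\ell_0$, and give a cell $\gamma$ the weight $q^{\eta(\gamma)}$. Rescale $L$ so that the series $q^{\eta(\gamma)}L(\gamma)$ lie in $\C[[q]]$ for all cells, and are not all divisible by $q$. Let $\bar L(\gamma)\in\C$ be their constant terms.

Take an integer vector $\delta\geq\one$ with $\ell(\delta)=\ell_0-1$, and a linear form $\lambda$ on $\Q^N$. The functional vanishes on $q^{\eta(\delta)}x^{\delta-\one}\sum_i\lambda(e_i)\theta_i$, which is a boundary in the Koszul complex. Therefore
\[ \sum_{v\in\B}\lambda(v)\,c_v\,\frac{q^{\eta(\delta)+t_v}}{q^{\eta(\delta+v)}}\cdot q^{\eta(\delta+v)}L(\delta+v)=0 . \]
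The terms with $\ell(\delta+v)>\ell_0$ are zero. In the other terms, by \eqref{eq:convex}, the quotient of weights is a non-negative power of $q$. Modulo $q$ only the weight-preserving terms are left:
\begin{equation}
\sum_{v\,:\ \tau(\delta)\cup\{v\}\in\T}\lambda(v)\,c_v\,\bar L(\delta+v)=0 .
\label{eq:relation}
\end{equation}

\textbf{Part 3: the matching.}
Let $\gamma$ be a cell whose optimal expansion has a coefficient $a_v>1$. The vector $\delta=\gamma-v$ satisfies $\tau(\delta)=\tau(\gamma)$, so $\delta\geq\one$ and $\ell(\delta)=\ell_0-1$. Choose $\lambda$ equal to $1$ on $v$ and to $0$ on the rest of $\tau(\gamma)$, and match $\gamma$ with the relation \eqref{eq:relation} given by $(\delta,\lambda)$.

In this relation $\gamma$ has the non-zero coefficient $c_v$, and every other cell that occurs has a strictly larger support $\tau$. So the matching is acyclic. Moreover, if we choose a cell with $\bar L(\gamma)\neq0$ and with $|\tau(\gamma)|$ as large as possible, then it must be critical: all the coefficients of its expansion are at most $1$.

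There are at most $N$ such coefficients, and their sum is $\ell_0\geq N$. Hence $\ell_0=N$, and the critical cells are exactly the vectors
\[ \gamma_\tau=\sum_{v\in\tau}v, \qquad \text{$\tau$ a maximal simplex of $\T$.} \]
We have shown that $\bar L(\gamma_\tau)\neq0$ for at least one $\tau$.

\textbf{Part 4: the critical cells.}
Let $\tau_\pm=\rho\cup\{v_\pm\}$ be two maximal simplices with a common wall $\rho$. The vector $\delta=\sum_{v\in\rho}v$ lies in the interior of the orthant, so $\delta\geq\one$. If $\lambda\neq0$ vanishes on $\rho$, then \eqref{eq:relation} becomes
\[ \lambda(v_+)c_{v_+}\bar L(\gamma_{\tau_+})+\lambda(v_-)c_{v_-}\bar L(\gamma_{\tau_-})=0, \]
and both coefficients are non-zero. Any two maximal simplices are connected by a sequence of wall crossings, so $\bar L$ is non-zero on all critical cells. In case (1) this gives $L(\beta)\neq0$.

In case (2) the vector $\delta=\sum_{v\in\sigma}v$ has positive coordinates, so $\sigma$ is a wall between two maximal simplices $\sigma\cup\{v_\pm\}$. Project onto the two distinguished coordinates. The kernel of this projection is the span of $\sigma'$. The images of $v_+$ and $v_-$ lie in the closed positive quadrant, strictly on opposite sides of the image of $v^*$. Thus the three images are pairwise independent.

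Choose $\lambda\neq0$ vanishing on $\sigma'\cup\{v_+\}$. It is non-zero on $v^*$ and on $v_-$. Then \eqref{eq:relation} shows that $\bar L(\delta+v^*)$ is a non-zero multiple of $\bar L(\delta+v_-)\neq0$. Again $L(\beta)\neq0$.

\textbf{Part 5: the Jacobian algebra.}
We can assume $\beta\geq2\cdot\one$, for otherwise there is no $\alpha$ to consider. We know that $x^{\beta-\one}\notin(\theta_1,\dots,\theta_N)\OO$. It follows that $x^{\beta-2\cdot\one}\notin(\partial_1g,\dots,\partial_Ng)\OO$.

The Jacobian algebra of $f$ vanishes in degrees above $N-2\sum_jw_j$. So $x_i^{M_i-2}$ belongs to $J=(\partial_1f,\dots,\partial_Nf)\OO$, and $\partial_ig-\partial_if\in x_iJ$. By Nakayama's lemma, the $\partial_ig$ generate $J$. Thus $x^{\beta-2\cdot\one}$ is non-zero in the Jacobian algebra of $f$, and so is its divisor $x^{\alpha-\one}$.
\end{proof}

\section{Frames and their ends}
\label{sec:ends}

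We now study which classes in $C$ are reached by Theorem \ref{thm:box}.

\begin{definition}
A \emph{frame} consists of a set $U\subseteq\{1,\dots,N\}$, of vectors $v_i\in\A$ for $i\in U$, and of a vector $v^*$, with the following properties.
\begin{itemize}
\item The $v_i$ are linearly independent and supported in $U$, and $(v_i)_i>0$.
\item Either $U=\{1,\dots,N\}$ and $v^*=0$, or $U$ omits exactly two indices and $v^*\in\A$ is positive in both of them.
\item The weights $w_i$ with $i\in U$ generate $C$.
\end{itemize}
The \emph{graph} of the frame has vertex set $U$, and an arrow $i\to j$ whenever $i\neq j$ and $(v_i)_j>0$. An \emph{end} is a strongly connected component that receives no arrow from outside, does not meet the support of $v^*$, and contains no directed cycle of even length.
\end{definition}

For example, a pointer graph is a frame. Its ends are the leaves and the isolated cycles of odd length.

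The matrix of a frame is block triangular, with one block for each strongly connected component. So for every end $K$ we have a finite group
\[ A_K=\Z^K/\langle\, v_i|_K : i\in K\,\rangle . \]
In a pointer graph, its order is $n_i$ for a leaf and $n_K$ for a cycle.

Let $H\subseteq C$ be generated by the weights $w_j$ such that $j\in U$ lies in no end, and set $D=C/H$. An arrow leaving an end cannot enter another end. Therefore the degree induces homomorphisms $\pi_K\colon A_K\to D$, and their images $D_K$ generate $D$.

The use of even cycles in the next proof is familiar from two-colourings of hypergraphs \cite{Sey}.

\begin{lemma}
\label{lem:ends}
Suppose that the image of $\psi\in C$ in $D$ is equal to $\sum_K\pi_K(\xi_K)$, where $\xi_K\neq0$ for every end $K$. Then $\psi$ is the class of an exponent.
\end{lemma}

\begin{proof}
Choose $\alpha'\in\Z^U$ that represents $\xi_K$ on each end $K$. By adjusting its other coordinates, we can assume that $\deg\alpha'$ represents $\psi$. Write $\alpha'=\sum_{i\in U}a_iv_i$ with $a_i\in\Q$. No arrow enters an end $K$, so $\alpha'|_K=\sum_{i\in K}a_iv_i|_K$. Since $\xi_K\neq0$, every end contains an index $i$ with $a_i\notin\Z$.

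We now change the $a_i$ by integers, as follows.
\begin{enumerate}[(a)]
\item Move every non-integer $a_i$ into $(0,1)$.
\item Set $a_i=0$ for the remaining indices in the support of $v^*$.
\item Suppose that a strongly connected component receives no arrow from outside and contains no index treated so far. Then it contains a directed cycle of even length. Assign the values $0$ and $1$ alternately along one such cycle.
\item Every vertex can now be reached from a treated one. As long as there is an arrow $i\to j$ with $i$ treated and $j$ untreated, choose $a_j\in\{0,1\}$ different from $a_i$.
\end{enumerate}

Set $\alpha=v^*+\sum a_iv_i$ and $\beta=2v^*+\sum v_i$. Then $\alpha$ is an integer vector whose degree represents $\psi$. If $v^*_j>0$, clearly $0<\alpha_j<\beta_j$. For any other $j$, the coefficients $a_i\in[0,1]$ with $(v_i)_j>0$ are neither all $0$ nor all $1$, and the same inequalities hold. Now apply Theorem \ref{thm:box}.
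\end{proof}

The following lemma is an additive form of the argument behind Brieskorn's criterion for sums of powers \cite{Bri}. Given $\psi\in D$, write $\psi_p$ for its $p$-primary component. We say that a prime $p$ is \emph{private} to an end $K$ if it divides $|D_K|$, but divides neither the order of $\psi$ nor $|D_{K'}|$ for any other end $K'$.

\begin{lemma}
\label{lem:additive}
Assume that all the groups $A_K$ are non-trivial. Suppose that $\psi\in D$ cannot be written as $\sum_K\pi_K(\xi_K)$ with all $\xi_K\neq0$. Let $S$ be the set of ends such that $|D_K|$ is even. Then one of the following holds.
\begin{enumerate}[(a)]
\item For some end $K$, the map $\pi_K$ is injective and every prime factor of $|D_K|$ is private to $K$.
\item We have $|S|\geq2$. For every $K\in S$, the map $\pi_K$ is injective and every odd prime factor of $|D_K|$ is private to $K$. At most one $|D_K|$ is divisible by $4$. Finally $\psi_2=(|S|-1)\varepsilon$, where $\varepsilon\in D$ is the element of order $2$.
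\end{enumerate}
\end{lemma}

\begin{proof}
Fix a prime $p$ dividing $|D|$, and let $S_p$ be the set of ends with $p\mid|D_K|$. We try to write $\psi_p=\sum_{K\in S_p}z_{K,p}$, where each $z_{K,p}$ is a non-zero $p$-primary element of $D_K$.

If $|S_p|=1$, this is possible unless $p$ is private, in which case we take $z_{K,p}=0$. Suppose that $|S_p|\geq2$. Since $D$ is cyclic, some $D_{K_0}$ contains the whole $p$-primary part of $D$. Choose the other summands to be non-zero. They determine $z_{K_0,p}$, and if one of them admits two non-zero values we can arrange that $z_{K_0,p}\neq0$.

So the attempt fails only in the following exceptional situation: $p=2$, the groups $D_K$ with $K\in S\setminus\{K_0\}$ have $2$-primary part of order $2$, and $\psi_2=(|S|-1)\varepsilon$. In this situation we pick any $K_1\in S$, and take $z_{K_1,2}=0$ and $z_{K,2}=\varepsilon$ for the other $K\in S$.

Now $\psi$ is the sum of the elements $z_K=\sum_pz_{K,p}\in D_K$. Each $z_K$ has a non-zero preimage in $A_K$, unless $z_K=0$ and $\pi_K$ is injective. By hypothesis this happens for some $K$. If (a) does not hold, then we must be in the exceptional situation, with $K=K_1$, and all odd prime factors of $|D_{K_1}|$ are private. Since $K_1\in S$ was arbitrary, (b) holds.
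\end{proof}

\begin{proposition}
\label{prop:primitive}
Suppose that $\nu(d)=0$, and consider a frame in which all the groups $A_K$ are non-trivial. Then $d$ is even, every element of $E\cap U$ lies in an end with $|A_K|=2$, and the number of ends that meet $E$ is even.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ends}, we can apply Lemma \ref{lem:additive} to the image $\psi$ of a generator of $C$. No prime is private, because $\psi$ generates $D$. So (b) holds, and $|A_K|$ is a power of $2$ for every $K\in S$.

The element $\psi_2=(|S|-1)\varepsilon$ generates the $2$-primary part of $D$, which is non-trivial. Hence this part has order $2$, the number $|S|$ is even, and $|A_K|=2$ for $K\in S$. Finally, for $i\in U$, the image of $w_i$ in $D$ has even order exactly when $i\in E$. So every element of $E\cap U$ lies in an end, and the ends that meet $E$ are those in $S$.
\end{proof}

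\section{Eigenvalues of the monodromy}
\label{sec:eigen}

\subsection{Case of an arbitrary order}

Let $m$ be a divisor of $d$. We say that $w$ is \emph{$m$-reduced} if $u_i$ divides $\lcm(m,\,u_j: j\neq i)$ for every $i$. Lemma \ref{lem:reduce} below shows that one can always pass to this case.

\begin{theorem}
\label{thm:general}
Let $w$ be $m$-reduced, and suppose that $\nu(m)=0$. Then every pointer graph satisfies one of the following conditions.
\begin{enumerate}[(i)]
\item There is an isolated cycle $K$ of odd length such that $u_i=n_K$ for all $i\in K$, and $n_K$ is coprime to $m$ and to every $u_l$ with $l\notin K$.
\item The number $d$ is even, and every $i\in E$ is a leaf with $n_i=2$ or lies on an isolated cycle of odd length. If $E$ contains only leaves, then $|E|\not\equiv d/m \pmod 2$.
\end{enumerate}
Conversely, (i) implies $\nu(m)=0$.
\end{theorem}

\begin{proof}
\textbf{Part 1: the two conditions.}
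Use the pointer graph as a frame. By Lemma \ref{lem:ends}, we can apply Lemma \ref{lem:additive} to the image $\psi$ of an element of order $m$. Write $\ord_p$ for the $p$-adic valuation. If $p$ is private to $K$, then
\begin{equation}
\ord_pm,\ \ord_pu_l\ \leq\ \ord_p|H|\ <\ \ord_pu_i\qquad(i\in K,\ l\notin K).
\label{eq:private}
\end{equation}
Here we used that $u_i$ is constant along a cycle. Since $w$ is $m$-reduced, no prime is private to a leaf.

In case (a), therefore, $K$ is an isolated cycle of odd length. The subgroup $C_K\subseteq C$ generated by its weights is a quotient of $A_K$, and $\pi_K$ factors through it. As $\pi_K$ is injective, we get $|C_K|=n_K$ and $C_K\cap H=0$. So $u_i=n_K$ on $K$, and $n_K$ is coprime to $|H|$. Now \eqref{eq:private} gives (i).

In case (b), $|D|$ is even, so $E$ is contained in the union of the ends in $S$. If a leaf $i$ belongs to $S$, then $n_i$ is a power of $2$. Suppose that $4\mid n_i$. Then $\ord_2u_i\geq\ord_2|H|+2$, whereas $m$ and all the other $u_l$ have valuation at most $\ord_2|H|+1$. This is impossible for an $m$-reduced system, so $n_i=2$.

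If $E$ contains only leaves, it follows that the $2$-primary part of $D$ has order $2$ and that $|S|=|E|$. Then $d/m$ is odd exactly when $\psi_2=(|E|-1)\varepsilon$ is non-zero. This gives (ii).

\textbf{Part 2: the converse.}
Assume (i). For an arrow $i\to j$ we have $1-w_j=n_iw_i$, so $\prod_{i\in K}(1/w_i-1)=n_K-1$. Thus the factors of \eqref{eq:trace} indexed by $K$ have product $n_K-1$ if $n_K\mid k$, and $-1$ otherwise. This function has average zero on $\Z/n_K$. The other factors, and the $k$-th power of a primitive $m$-th root of unity, have period coprime to $n_K$. By the Chinese remainder theorem, $\nu(m)=0$.
\end{proof}

\subsection{Case of the orders $d$ and $d/2$}

\begin{theorem}[Saito's conjecture]
\label{thm:saito}
For every weight system, either $\nu(d)>0$, or $d$ is even and $\nu(d/2)>0$.
\end{theorem}

\begin{proof}
Suppose that $\nu(d)=0$, and apply Proposition \ref{prop:primitive} to a pointer graph. Cycles have $n_K\geq3$. So $d$ is even, and $E$ consists of an even number of leaves with $n_i=2$. In particular $|E|\geq2$, which implies that $w$ is $(d/2)$-reduced.

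Consider Theorem \ref{thm:general} for $m=d/2$. Condition (i) fails, because a divisor $n_K\geq3$ of $d$ cannot be coprime to $d/2$. Condition (ii) fails, because $|E|$ and $d/m$ are both even. Hence $\nu(d/2)>0$.
\end{proof}

\begin{theorem}[The exceptional weight systems]
\label{thm:exact}
We have $\nu(d)=0$ if and only if $d$ and $|E|$ are even and, for every $y\in E$ with $w_y\neq\frac12$, there is an index $j\notin E$ such that
\[ 2w_y+w_j=1 \qquad\text{and}\qquad u_j\nmid \lcm(u_l : l\neq y,j). \]
\end{theorem}

\begin{proof}
\textbf{Part 1: the condition is sufficient.}
For each pair $(y,j)$ as in the statement we have $u_y=2u_j$. Different indices $y$ have different partners $j$, by the last condition. The two factors of \eqref{eq:trace} indexed by such a pair have product
\[ \left(\frac{P_j}{w_j}-1\right)\left(\frac{P_y}{w_y}-1\right)=1+\frac{2P_y-P_j}{w_j}. \]
Expand $\tr h^k$ accordingly. The number $\nu(d)$ is the Fourier coefficient of $k\mapsto\tr h^k$ at a primitive $d$-th root of unity. A term that uses the summand $1$ for some pair $(y,j)$ has period $\lcm(u_l:l\neq y,j)$. This is a proper divisor of $d$, so the term does not contribute.

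In the only remaining term, each element of $E$ gives one factor that changes sign under $k\mapsto k+d/2$. This factor is $2P_y-P_j$, or $(-1)^k$ when $w_y=\frac12$. The other factors are invariant. Since $|E|$ is even, the term has period $d/2$, and $\nu(d)=0$.

\textbf{Part 2: removing the pair $(y,j)$.}
Assume from now on that $\nu(d)=0$. As in the proof of Theorem \ref{thm:saito}, the numbers $d$ and $|E|$ are even, and in \emph{every} pointer graph the elements of $E$ are leaves with $n_i=2$.

Let $y\in E$ with $w_y\neq\frac12$. It has a pointer $v_y=2e_y+e_j$. Then $j\notin E$, and $u_y=2u_j$. Suppose, for a contradiction, that $u_j$ divides $\lcm(u_l:l\neq y,j)$.

Assume first that every $c\neq y,j$ has a pointer that does not involve $j$. These pointers do not involve $y$ either, because $y$ is a leaf in every pointer graph. Let $U$ be the complement of $\{y,j\}$. The weights indexed by $U$ generate $C$, since they generate $w_j$ and $U$ contains an element of $E$. So, with $v^*=v_y$, we obtain a frame.

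All its groups $A_K$ are non-trivial, and the ends with $|A_K|=2$ are single vertices. By Proposition \ref{prop:primitive}, the number $|E\cap U|=|E|-1$ is even. This is a contradiction.

\textbf{Part 3: a mixed monomial.}
We can now assume that some $c\neq y,j$ has $v_c=n_ce_c+e_j$ as its only pointer. So $n_cw_c=2w_y$, and
\begin{equation}
\text{$\A$ contains no vector $ne_c$, and no vector $ne_c+e_l$ with $l\neq j$.}
\label{eq:orphan}
\end{equation}
Take a vector given by Lemma \ref{lem:pointers}(b). By repeatedly replacing $2e_y$ with $n_ce_c$, we can assume that $k'\leq1$. By \eqref{eq:orphan}, we have $k'=1$.

If $c\in E$, then $n_c=2$ and $w_c=w_y$, and replacing $e_y$ with $e_c$ contradicts \eqref{eq:orphan}. So $c\notin E$. Our vector has integer degree, so it must involve a second element $y'$ of $E$. Thus it has the form
\[ v'=ke_c+e_y+e_{y'}, \]
where $k\geq1$ because $w_y+w_{y'}<1$.

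If $w_{y'}=\frac12$, then $(n_c+2k)w_c=1$, against \eqref{eq:orphan}. So, in a fixed pointer graph $(v_i)$ containing $v_y$, we have $v_{y'}=2e_{y'}+e_{j'}$ for some $j'$, and $2kw_c=w_j+w_{j'}$. If $j'=j$ then $(n_c+k)w_c=1$, and if $j'=c$ then $(n_c+2k-1)w_c=1$. Both are excluded by \eqref{eq:orphan}. Therefore the five indices $c,y,j,y',j'$ are distinct.

\textbf{Part 4: the case where $k=1$ and $c$ is a leaf.}
Let $U$ be the complement of $\{c,y\}$. The pointers $v_i$ with $i\in U$ are supported in $U$. The subgroup generated by $w_j$ and $w_{y'}$ contains $w_y$, and hence also $w_c=1-w_y-w_{y'}$. So, with $v^*=v'$, we obtain a frame whose groups $A_K$ are non-trivial.

The index $y'\in E\cap U$ belongs to the support of $v^*$, so it lies in no end. This contradicts Proposition \ref{prop:primitive}.

\textbf{Part 5: the remaining case.}
Replace $v_c$ with $v'$, and keep all the other pointers. In the new graph the arrow $c\to j$ is replaced by $c\to y$ and $c\to y'$. Let $K$ be the strongly connected component of $c$. It consists of $c$, together with the paths from $y$ to $c$ and from $y'$ to $c$, whenever they exist. The other components are single vertices or cycles of the pointer graph, and their diagonal blocks have determinant at least $2$.

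If $K=\{c\}$, its block is the number $k$. If moreover $K$ receives no arrow, then $c$ is a leaf of the pointer graph, and so $k\geq2$.

Suppose that $K\neq\{c\}$. Eliminating the coordinates in $K\setminus\{c\}$, we find that the block of $K$ has determinant
\[ (k+s+s')\prod_{l\in K\setminus\{c\}}n_l . \]
Here $s=0$ if $y\notin K$. Otherwise $s=\pm\prod_l n_l^{-1}$, where $l\neq c$ runs along the path from $y$ to $c$. This path begins with $y,j$, so $|s|\leq\frac14$. The number $s'$ is defined in the same way from $y'$. The determinant is therefore at least $\frac34\cdot4=3$ if there is one path, and at least $\frac12\cdot16=8$ if there are two.

In all cases we have obtained a frame with $U=\{1,\dots,N\}$, whose groups $A_K$ are non-trivial. By Proposition \ref{prop:primitive}, the index $y$ lies in an end whose block has determinant $\pm2$. Because of the arrow $c\to y$, this end contains $c$. So it is equal to $K$, and $K\neq\{c\}$. This contradicts the estimate above.
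\end{proof}

\begin{example}
The polynomial $x_1^6+x_1x_2^2+x_3^{10}+x_3x_4^2$ is of the type considered in \cite{HM}. It has weights $(\frac16,\frac5{12},\frac1{10},\frac9{20})$, so $d=60$ and $E=\{2,4\}$. Since $6\nmid20$ and $10\nmid12$, we get $\nu(60)=0$ and $\nu(30)>0$.
\end{example}

\subsection{Case of odd degree, and links}

In the next lemma we allow the empty weight system, for which $d=1$ and $\nu(1)=1$.

\begin{lemma}
\label{lem:reduce}
Let $m\mid d$, and suppose that $e=\lcm(m,\,u_j:j\neq i)$ is smaller than $d$. Set $w_i'=w_i\,d/e$. Then $w_i'\leq1$, and the following hold.
\begin{enumerate}[(a)]
\item If $w_i'=1$, then $\nu(m)=0$.
\item If $w_i'\leq\frac12$, then replacing $w_i$ with $w_i'$ gives a weight system with the same $\nu(m)$.
\item If $\frac12<w_i'<1$, then $w_j=1-w_i'$ for some $j\neq i$. Deleting $w_i$ and $w_j$ gives a weight system with the same $\nu(m)$.
\end{enumerate}
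\end{lemma}

\begin{proof}
The $e$-th power of the geometric monodromy multiplies $x_i$ by a root of unity of order $d/e$, and fixes the other variables. So $f$ is a polynomial $f'$ in $z=x_i^{d/e}$ and in the other variables, where $z$ has weight $w_i'$. In particular $w_i'\leq1$.

Critical points of $f'$ lift to critical points of $f$, so $f'$ has none outside the origin. Its Milnor fiber is the quotient of that of $f$, and its rational homology is the part fixed by $h^e$. Since $m\mid e$, the multiplicity $\nu(m)$ does not change. This proves (b). It also proves (a), where the Milnor fiber of $f'$ is an affine space.

In case (c), $f'$ has degree $1$ in $z$. It contains a monomial $zx_j$, because the $z$-axis is not critical. A graded change of coordinates brings $f'$ to the form $zx_j+f''$, with $f''$ independent of $z$ and $x_j$. The summand $zx_j$ shifts the exponents by $1$, so it does not affect the eigenvalues.
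\end{proof}

Each step (b) or (c) replaces $d$ with a proper divisor. Together with Theorem \ref{thm:general}, this accounts for all missing eigenvalues in odd degree.

\begin{corollary}
Let $d$ be odd. Then $\nu(m)=0$ if and only if repeated application of Lemma \ref{lem:reduce} leads to case (a), to a system whose common denominator is not divisible by $m$, or to an $m$-reduced system satisfying condition (i) of Theorem \ref{thm:general}. \qed
\end{corollary}

Let $N\geq3$. The link of $f$ is a rational homology sphere if and only if $\nu(1)=0$. It is an integral homology sphere if and only if $\det(1-h)=\pm1$ \cite{Mil}, and in that case $\nu(2^a)=0$ for all $a\geq0$.

The weighted projective space $\mathbb P(dw_1,\dots,dw_N)$ is \emph{well-formed} if any $N-1$ of the integers $dw_i$ have no common factor. In that case $w$ is $m$-reduced for every $m\mid d$.

\begin{corollary}
\label{cor:links}
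Let $N\geq3$, assume that the weighted projective space is well-formed, and fix a pointer graph.
\begin{enumerate}[(a)]
\item For odd $d$, the link is a rational homology sphere if and only if condition (i) of Theorem \ref{thm:general} holds with $m=1$. In this case $f$ is the sum of a polynomial in the variables of the cycle $K$ and a polynomial in the other variables.
\item If there is no isolated cycle of odd length, the link is not an integral homology sphere.
\item If there is no isolated cycle of odd length and all weights are smaller than $\frac14$, then every $d$-th root of unity is an eigenvalue.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The first claim is Theorem \ref{thm:general}. In a monomial of $f$, the degree of the part indexed by $K$ has a denominator that divides both $n_K$ and $\lcm(u_l:l\notin K)$. So this degree is $0$ or $1$.

(b) For a homology sphere, condition (ii) would hold both for $m=1$ and for $m=2^{\ord_2d}$. Then $|E|$ would be both odd and even.

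(c) A leaf with $n_i=2$ has weight at least $\frac14$, so neither condition can hold.
\end{proof}

\section*{Concluding remarks}

For even $d$, condition (ii) of Theorem \ref{thm:general} is not sufficient for the vanishing of $\nu(m)$. Theorem \ref{thm:exact} gives the exact answer for $m=d$, but we do not have one for all $m$. In particular, rational homology spheres of even degree are not completely classified here.

In four or more variables, the product $\prod_i(T^{w_i}-T)/(1-T^{w_i})$ can be a finite sum even when no polynomial with those weights has an isolated singularity. Our proof uses the Jacobian algebra, so it makes no claim about these purely numerical systems.

\end{document}
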